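\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\ka}{{\mathcal A}}
\newcommand{\IA}{{\mathbb A}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\OO}{{\rm O}}
\newcommand{\HT}{{\rm HT}}
\newcommand{\HH}{{\rm HH}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\td}{{\rm td}}
\newcommand{\at}{{\rm at}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\pt}{{\rm pt}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\str}{{\rm str}}
\newcommand{\ct}{\mathbin{\lrcorner}}

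\begin{document}

\title{Equivalences of twisted varieties with a K3 factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose a twisted smooth projective variety is derived equivalent to the product of a twisted K3 surface with an arbitrary twisted variety. We prove that it is itself such a product and that the two K3 factors have isomorphic oriented periods. The equivalence acts on cohomology as an exterior product of equivalences of the factors.

We also show that C\u{a}ld\u{a}raru's conjecture in its original form holds for Picard number at least eleven and for no smaller Picard number, and we describe how it fails.
\end{abstract}

\maketitle

The Global Torelli theorem recovers a complex K3 surface $X$ from the lattice $H^2(X,\IZ)$ and its Hodge structure. By work of Mukai and Orlov \cite{Mu,Or}, the derived category of a projective K3 surface is governed in the same way by the Mukai lattice.

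Huybrechts and Stellari \cite{HS1} extended this to a projective K3 surface $X$ with a Brauer class $\alpha$. A B-field lift $B\in H^2(X,\IQ)$ of $\alpha$ defines a Hodge structure $\widetilde H(X,B,\IZ)$ on the Mukai lattice with $(2,0)$-part $\exp(B)H^{2,0}(X)$. Their main result \cite[Thm.\ 0.4]{HS1} says that Fourier--Mukai equivalences induce Hodge isometries, and that orientation preserving Hodge isometries lift to equivalences if $\rho(X)\geq12$. The orientation is the natural one of the four positive directions.

The bound on $\rho(X)$ was removed in \cite{HS2}. That equivalences preserve the orientation was shown in \cite{HMS} without twists and by Reinecke \cite{Re} in general. Since all exact $\IC$-linear equivalences are of Fourier--Mukai type \cite{CS}, the outcome is:

\smallskip

$(*)$ {\it A map $\widetilde H(X,B,\IZ)\to\widetilde H(X',B',\IZ)$ is induced by an equivalence $\Db(X,\alpha)\cong\Db(X',\alpha')$ if and only if it is an orientation preserving Hodge isometry.}

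\smallskip

We address two questions that $(*)$ leaves open.

\medskip

I) {\it Can the derived category of a variety of any dimension detect a K3 factor, and does it determine the oriented period of that factor?}

\medskip

A \emph{twisted variety} is a connected smooth complex projective variety with a Brauer class, which need not be topologically trivial. The action $\Phi_*$ of an equivalence on rational cohomology is defined in Section \ref{Poly}. Given B-fields on K3 factors of source and target, we put $\Phi_*^{B,B'}=\exp(B')\circ\Phi_*\circ\exp(-B)$.

\begin{theorem}\label{Main}
Let $(X,\alpha)$ be a twisted K3 surface with B-field lift $B$, and let $(Z,\gamma)$ and $(Y,\beta)$ be arbitrary twisted varieties.

{\rm i)} Suppose $\Phi:\Db(X\times Z,\alpha\boxtimes\gamma)\cong\Db(Y,\beta)$ is an equivalence. Then there is a decomposition
$$(Y,\beta)\cong(X'\times Z',\alpha'\boxtimes\gamma'),$$
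with $X'$ a K3 surface, and a B-field lift $B'$ of $\alpha'$ such that
$$\Phi_*^{B,B'}=g\otimes\Psi_*.$$
Here $g:\widetilde H(X,B,\IZ)\cong\widetilde H(X',B',\IZ)$ is an orientation preserving Hodge isometry and $\Psi:\Db(Z,\gamma)\cong\Db(Z',\gamma')$ is an equivalence.

{\rm ii)} Conversely, every such map $g\otimes\Psi_*$ is induced by an equivalence.
\end{theorem}

For $Z$ a point this is $(*)$. The new content is i), and ii) follows at once from \cite{HS2}. Only the `if' part of $(*)$ enters the proof, so we also obtain the orientation theorem of \cite{HMS,Re} without stability conditions.

\begin{corollary}\label{Cor}
{\rm i)} Let $(X,\alpha)$ and $(X',\alpha')$ be twisted K3 surfaces. If
$$\Db(X\times Z,\alpha\boxtimes\gamma)\cong\Db(X'\times Z,\alpha'\boxtimes\gamma)$$
for some twisted variety $(Z,\gamma)$, then $\Db(X,\alpha)\cong\Db(X',\alpha')$.

{\rm ii)} Every twisted Fourier--Mukai partner of a product of $m$ twisted K3 surfaces is again such a product, and there are finitely many partners. The maps induced by equivalences are, up to permuting the factors, exactly the tensor products $g_1\otimes\dots\otimes g_m$ of orientation preserving Hodge isometries.
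\end{corollary}

Huybrechts and Nieper-Wi{\ss}kirchen asked whether an equivalence between two products of an irreducible symplectic and a Calabi--Yau manifold forces the factors to be derived equivalent \cite[after Question 0.2]{HN}. Theorem \ref{Main} answers this when one symplectic factor is a surface. They proved that derived equivalent products of irreducible symplectic varieties have factors with the same dimensions and second Betti numbers. Rational Hodge structures of derived equivalent symplectic varieties are compared in \cite{Ta,Le,Ab}, and products of Fano and abelian varieties are treated in \cite{Zu}. In Theorem \ref{Main} nothing is assumed about $Z$, and the product structure of $Y$ is part of the conclusion.

\begin{remark}
Like $(*)$, the theorem describes equivalences through their action on cohomology. One would like to know whether $\Phi$ itself is always isomorphic to an exterior product of two equivalences. We can neither prove nor disprove this.
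\end{remark}

II) {\it How much of $(*)$ remains if only the transcendental lattices are compared?}

\medskip

View $\alpha$ as a homomorphism $T(X)\to\IQ/\IZ$ and let $T(X,\alpha)$ be its kernel. C\u{a}ld\u{a}raru \cite{Cal} originally conjectured that a Hodge isometry $T(X,\alpha)\cong T(X',\alpha')$ implies derived equivalence. This was proved for $\rho\geq12$ and disproved for $\rho=1$ in \cite[Sect.\ 7, Ex.\ 4.11]{HS1}. See \cite{JMM} for further positive cases. The next result gives the sharp bound and a corrected statement for all Picard numbers.

\begin{theorem}\label{Trans}
{\rm i)} If $\rho(X)\geq11$, then every Hodge isometry $T(X,\alpha)\cong T(X',\alpha')$ is induced by an equivalence $\Db(X,\alpha)\cong\Db(X',\alpha')$.

{\rm ii)} For each $1\leq\rho\leq10$ there is a twisted K3 surface of Picard number $\rho$ with $T(X,\alpha)=T(X,\alpha^3)$ and $\Db(X,\alpha)\not\cong\Db(X,\alpha^3)$.

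{\rm iii)} Let $\rho(X)$ be arbitrary and let $\alpha$ have order $n$. Every Hodge isometry $T(X,\alpha)\cong T(X',\alpha')$ is induced by an equivalence $\Db(X_1,\alpha^k)\cong\Db(X',\alpha')$, where $k$ is prime to $n$ and $X_1$ is a K3 surface with a Hodge isometry $T(X_1)\cong T(X)$. If $n$ is a prime power, one can take $X_1=X$. Moreover, $\Db(X,\alpha)\cong\Db(X,\alpha^{k^2})$ for all $k$ prime to $n$.
\end{theorem}

The paper is organized as follows. Sections \ref{Poly} and \ref{Coh} locate the K3 factor in the cohomology of $Y$, using a variant of the Lie algebra in \cite{Ta}. In Section \ref{Def} we deform the kernel of $\Phi$, as was done for surfaces in \cite{To,HMS,Re}. We deform to twists of infinite order, which forces the support of the kernel to shrink. A first deformation splits $Y$ in Section \ref{Split}. A second one produces $\Psi$ and the orientation in Section \ref{Orient}. Section \ref{TransSect} proves Theorem \ref{Trans} by lattice theory.

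\section{Twisted equivalences and polyvector fields}\label{Poly}

Let $(M,\tau)$ be a twisted variety. We represent $\tau$ on a good analytic cover by a cocycle of \emph{constant} roots of unity, and we use product cocycles on products. Then every $\tau$-twisted $C^\infty$-bundle $E$ has connections, and Chern--Weil theory defines $\ch(E)$. This class is rational, because a tensor power of $E$ is untwisted. Put $v(E)=\ch(E)\sqrt{\td(M)}$.

Changing the cocycle by a constant coboundary does not affect these classes. Up to such a change, a cocycle on a K3 surface is the exponential of a B-field $B$, and the twisted Chern character of \cite[Prop.\ 1.2]{HS1} is $\ch^B=\exp(B)\ch$. A B-field lift will always be matched with the cocycle in this way.

If $\Phi:\Db(V,\tau)\to\Db(Y,\beta)$ has kernel $K$, we let $\Phi_*$ be the correspondence $v(K)$. Riemann--Roch holds for twists pulled back from the target, as one sees by tensoring with a bundle of the opposite twist on the target. Hence $\Phi\mapsto\Phi_*$ respects compositions. Since $v(K)$ is a sum of $(p,p)$-classes, $\Phi_*$ commutes with the operator $\Theta$ that acts by $p-q$ on $H^{p,q}$.

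Let $\Lambda(M,\tau)\subset H^{\rm ev}(M,\IQ)$ be the lattice generated by the Mukai vectors of all $\tau$-twisted $C^\infty$-bundles.

\begin{lemma}\label{Lattice}
An equivalence maps $\Lambda(V,\tau)$ onto $\Lambda(Y,\beta)$. For a twisted K3 surface one has $\Lambda(X,\alpha)=\exp(-B)H^*(X,\IZ)$ and
$$\Lambda(X\times Z,\alpha\boxtimes\gamma)=\Lambda(X,\alpha)\otimes\Lambda(Z,\gamma).$$
\end{lemma}

\begin{proof}
These lattices are the images of the twisted topological K-groups \cite{DK}. Such groups admit pull-backs, products and Gysin maps, so the differentiable Riemann--Roch formula for $\Phi$ and $\Phi^{-1}$ gives the first claim. On $X$ the twist is topologically trivial, which gives the second. The third is the K\"unneth formula, as $X$ has the homotopy type of a complex with only even cells.
\end{proof}

The graded commutative algebra $\HT^*(M)=\bigoplus H^q(M,\bigwedge^pT_M)$ acts on $H^*(M,\IC)$ by contraction. As the cocycle is constant, any $K\in\Db(M,\tau)$ has a jet sequence and hence an Atiyah class $\at_K$. We normalize it so that ${\rm tr}\exp(\at_K)=\ch(K)$. The semiregularity map is
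$$s_K:\Ext^*(K,K)\to H^*(M,\IC),\qquad x\mapsto{\rm tr}(x\circ\exp(\at_K))\sqrt{\td(M)}.$$

\begin{proposition}\label{HKR}
The map $\xi\mapsto\xi_K:=(\sqrt{\td(M)}\ct\xi)\ct\exp(\at_K)$ is a homomorphism of algebras $\HT^*(M)\to\Ext^*(K,K)$, and $s_K(\xi_K)=\xi\ct v(K)$.

If $M=V\times Y$ and $K$ is the kernel of an equivalence, then both $\HT^*(V)$ and $\HT^*(Y)$ map isomorphically onto $\Ext^*(K,K)$.
\end{proposition}

\begin{proof}
The untwisted argument (cf.\ \cite[Sect.\ 2]{HN}) applies for the following reason. If $\{U_i\}$ is the chosen cover, the cocycle $\tau^{-1}\boxtimes\tau$ equals $1$ on the cover $\{U_i\times U_i\}$ of a neighbourhood of the diagonal. So $\HH^*(M)=\Ext^*(\ko_\Delta,\ko_\Delta)$, its module $\Ext^*(\ko_\Delta,\Delta_*\omega_M)$ and the universal Atiyah class do not depend on $\tau$.

The HKR isomorphism is given by the exponential of the universal Atiyah class \cite{Cal2}. Thus a polyvector class, possibly with values in $\omega_M$, acts on $K$ by contraction with $\exp(\at_K)$. For $x\in\Ext^*(K,K)$, the functional $\nu\mapsto\int{\rm tr}(\nu_K\circ x)$ on $\Ext^*(\ko_\Delta,\Delta_*\omega_M)$ is by Serre duality an element of $\HH_*(M)=H^*(M,L\Delta^*\ko_\Delta)$. It depends $\HH^*(M)$-linearly on $x$, and its HKR image is ${\rm tr}(x\circ\exp(\at_K))$. By \cite{CRV}, the HKR isomorphisms corrected by $\sqrt{\td}$ identify the algebra $\HH^*(M)$ with $\HT^*(M)$ and the module $\HH_*(M)$ with $H^*(M,\IC)$. This proves the first assertion.

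For the second, convolution with $K$ is an equivalence that sends the diagonal of $V$, respectively of $Y$, to $K$.
\end{proof}

Let $\mathfrak a(M)\subset\End(H^*(M,\IC))$ be the image of $\HT^2(M)$. Let $\mathfrak g(M)$ be the Lie algebra generated by $\mathfrak a(M)$ and its complex conjugate.

\begin{corollary}\label{Lie}
For an equivalence $\Phi$, conjugation by $\Phi_*$ identifies $\mathfrak a(V)$ with $\mathfrak a(Y)$ and $\mathfrak g(V)$ with $\mathfrak g(Y)$.
\end{corollary}

\begin{proof}
The equation $\xi_K=\xi'_K$ defines a bijection $\HT^2(V)\cong\HT^2(Y)$ with $\xi\ct v(K)=\xi'\ct v(K)$. This says $\xi'\circ\Phi_*=\Phi_*\circ\xi^t$, where $\xi^t$ is the adjoint for the Poincar\'e pairing. On $H^{2-p}(\bigwedge^pT_V)$ one has $\xi^t=(-1)^p\xi$. Finally, $\Phi_*$ is real.
\end{proof}

\section{The K3 factor in cohomology}\label{Coh}

The following lemma is well known, cf.\ \cite[Lemma 2.6]{Hu}. We write $\pt$ for the class of a point.

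\begin{lemma}\label{Cusp}
Consider a Hodge structure of K3 type on the Mukai lattice $\widetilde\Lambda$ whose lattice $N$ of integral $(1,1)$-classes has two positive directions. Let $f\in N$ be primitive and isotropic. Then there is a Hodge isometry $\widetilde\Lambda\cong\widetilde H(X_1,B_1,\IZ)$ sending $f$ to $\pt$, with $X_1$ projective and $B_1$ rational. Its effect on the orientation can be prescribed.
\end{lemma}

\begin{proof}
After an isometry we have $f=(0,0,1)$, so the period is $(0,\sigma_1,s)$. As $N$ is non-degenerate, $N_\IQ$ contains a class $(1,B_1,*)$, and then $s=(B_1,\sigma_1)$. The class $\sigma_1$ is the period of a marked K3 surface $X_1$, which is projective because $N_\IQ\cong(U\oplus{\rm Pic}(X_1))_\IQ$. Changing the sign of the marking reverses the orientation.
\end{proof}

Until the end of Section \ref{Orient} we fix $\Phi$ as in Theorem \ref{Main}, i). We write $V=X\times Z$, we let $K$ be the kernel of $\Phi$, and we fix a holomorphic symplectic form $\sigma_X$ on $X$. To prove the theorem we may compose $\Phi$ with $\Phi_1\boxtimes{\rm id}$, where $\Phi_1$ is an orientation preserving equivalence of twisted K3 surfaces.

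\begin{proposition}\label{Form}
After such a composition there are a holomorphic two-form $\sigma_Y$ and a holomorphic bivector field $\pi$ on $Y$ with the following properties.

{\rm i)} $\Phi_*(\sigma_X\cdot x)=\sigma_Y\cdot\Phi_*(x)$ for all $x$. In particular, $\sigma_Y\wedge\sigma_Y=0$.

{\rm ii)} $\pi\ct\sigma_Y=1$.

{\rm iii)} The Hodge structure $H=\{a\in H^2(Y,\IQ)\mid a\sigma_Y\bar\sigma_Y=0\}$ has dimension $22$. Its $(2,0)$-part is $\IC\sigma_Y$, and $H_\IC\cdot H_\IC=\IC\sigma_Y\bar\sigma_Y\neq0$.
\end{proposition}

\begin{proof}
Write $H_X=H^*(X,\IQ)$ and $(x\wedge y)(z)=\langle y,z\rangle x-\langle x,z\rangle y$. The $22$-dimensional space $\HT^2(X)$ acts faithfully by skew operators that lower $\Theta$ by two. Thus $\mathfrak a(X)=\widetilde H^{1,1}(X)\wedge\bar\sigma_X$ and $\mathfrak g(X)=\mathfrak{so}(H_X)_\IC$. Since $\HT^1(X)=0$, we have $\HT^2(V)=\HT^2(X)\oplus\HT^2(Z)$. So $\mathfrak s_X:=\mathfrak g(X)\otimes1$ is a simple ideal of $\mathfrak g(V)$.

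Identify $H^*(V,\IQ)$ with $H^*(Y,\IQ)$ through $\Phi_*$, and let $h$ act by $k$ on $H^k(Y)$. Then $h$ normalizes $\mathfrak a(Y)$ and its conjugate. The eigenvalues $2,0,-2$ of ${\rm ad}(h)$ on $\mathfrak a(Y)$ correspond to $H^2(\ko_Y)$, $H^1(T_Y)$ and $H^0(\bigwedge^2T_Y)$. By Corollary \ref{Lie}, ${\rm ad}(h)$ is a derivation of $\mathfrak g(V)$. It preserves the ideal $\mathfrak s_X=[\mathfrak s_X,\mathfrak s_X]$ and is inner on it. Therefore
$$h=h_1\otimes1+1\otimes h_2,\qquad h_1\in\mathfrak{so}(H_X).$$
Both $h_i$ are diagonalizable over $\IQ$. As $h$ commutes with $\Theta$, so does $h_1$. Hence $\sigma_X$ and $\bar\sigma_X$ are eigenvectors of $h_1$ with the same eigenvalue, which is zero by skew-symmetry.

The lowest eigenspace of $h$ is the line $H^0(Y)$. So the lowest and highest eigenspaces of $h_1$ are lines $\IQ e$ and $\IQ f$. They are isotropic and of type $(1,1)$, and we normalize $\langle e,f\rangle=-1$. The eigenvalues of ${\rm ad}(h)$ on $\mathfrak a(X)$ show that $h_1$ acts by $-2,0,2$ on $e$, $P:=\langle e,f\rangle^\perp$ and $f$.

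By Lemma \ref{Cusp} and \cite{HS2} we may assume $f=\pt$. Then $f\wedge\bar\sigma_X$ is cup product with $\bar\sigma_X$. It has degree two on $Y$, so there it is cup product with some $\bar\sigma_Y\in H^2(Y,\ko_Y)$. Conjugation gives i). Write $1\in H^0(Y)$ as $e\otimes z$, so that $\sigma_Y=\sigma_X\otimes z$. The operator $e\wedge\bar\sigma_X$ has degree $-2$, so it is contraction with a bivector field. It maps $\sigma_Y$ to the constant $\langle\sigma_X,\bar\sigma_X\rangle\neq0$, which proves ii).

For $a\in P^{1,1}$ the operator $a\wedge\bar\sigma_X$ has degree zero. It is thus contraction with a class in $H^1(T_Y)$, which is a derivation of $H^*(Y,\IC)$. Its commutator with the cup product $f\wedge\sigma_X$ is $\langle\sigma_X,\bar\sigma_X\rangle f\wedge a$. Hence, for every $a\in P_\IC$, the operator $f\wedge a$ is a cup product on $Y$, necessarily with $a\otimes z$. In particular,
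$$(a\otimes z)\cdot(a'\otimes z)=\langle a,a'\rangle f\otimes z.$$
Finally, $H^2(Y,\IQ)=(P\otimes z)\oplus(e\otimes H')$ for an eigenspace $H'$ of $h_2$. The class $\sigma_Y\bar\sigma_Y$ kills the first summand and is injective on the second. So $H=P\otimes z$, and iii) follows.
\end{proof}

\section{Deforming kernels along complex B-fields}\label{Def}

A \emph{deformation} of a projective manifold $M$ will be a pair $(\mu,b)$. Here $\mu(t)$ is an integrable Beltrami differential and $b(t)$ is a closed complex two-form. Both are holomorphic in a small parameter $t$ and vanish at $t=0$.

Let $M_t$ be the complex manifold defined by $\mu(t)$. Its $(1,0)$-forms $\theta+\mu(t)\ct\theta$ generate a differential ideal $I_t$ in the algebra $\ka^*$ of complex $C^\infty$-forms. Let $\pr_t:\ka^*\to\ka^{0,*}(M)$ be the projection with kernel $I_t$. It is a homomorphism of algebras.

From now on $M=V\times Y$. Represent $K$ by a bounded complex $(E,\delta)$ of twisted holomorphic bundles. Choose connections $\nabla$ compatible with the holomorphic structures and put $\IA_0=\nabla+\delta$. The algebra $C=\ka^{0,*}(\End E)$ is graded by total degree. For $a(t)\in C^1$ with $a(0)=0$ define
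$$\IA_t=\IA_0+a(t),\qquad F_t=\IA_t^2-2\pi i\,b(t),\qquad D_t=\pr_t[\IA_t,~~].$$
Then $D_t$ is a derivation of $C$ with $D_t^2=[\pr_tF_t,~~]$, and $D_t(\pr_tF_t)=0$ by the Bianchi identity. The complex $(C,D_0)$ computes $\Ext^*(K,K)$, and $F_0\bmod I_0^2$ represents a non-zero multiple of $\at_K$.

We say that $K$ \emph{deforms} along $(\mu,b)$ if $\pr_tF_t=0$ for some $a(t)$ holomorphic in $t$. In this case write locally $2\pi i\,b=dc$. Then $\IA_t-c$ induces a flat $\bar\partial$-superconnection on $M_t$. We use the following facts about these \cite{Bl,BSW}.

a) A flat $\bar\partial$-superconnection is locally gauge equivalent to a complex of holomorphic bundles. Here the local complexes glue to a perfect complex $K_t$ on $M_t$, whose twist is that of $K$ multiplied by $\exp(\pm2\pi i\,b^{0,2})\in H^2(M_t,\ko^*)$. The underlying complex of $C^\infty$-bundles is $(E,\delta_t)$, where $\delta_t$ is the part of $\IA_t$ of form degree zero. The support of $K_t$ is the analytic set where $(E,\delta_t)$ is not exact.

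b) Derived pull-back is pull-back of superconnections, and Ext-groups are computed by the Dolbeault complexes of homomorphisms. These complexes are elliptic. So on compact manifolds the dimensions of the Ext-groups are upper semicontinuous in all parameters.

\begin{proposition}\label{Deform}
Let $(\mu_1,b_1)$ be a deformation of $X$ and $(\mu_2,b_2)$ a deformation of $Y$. Put $\mu=\mu_1+\mu_2$ and $b=b_2-b_1$ on $M$. Suppose that
\begin{equation}\label{Hodge}
\exp(b(t))\,v(K)\in\bigoplus_{p\geq q}H^{p,q}(M_t)
\end{equation}
for all small $t$, and that one of the following holds.

{\rm (A)} $\mu=0$, $b_1=t\bar\sigma_X$ and $b_2=t\bar\sigma_Y$.

{\rm (B)} $Y=X'\times Z'$ with $X'$ a surface, $(\mu_2,b_2)$ comes from $X'$, and the Kodaira--Spencer class $\kappa\in H^1(X,T_X)$ of $\mu_1$ satisfies $\kappa\wedge\kappa\neq0$.

Then $K$ deforms along $(\mu,b)$.
\end{proposition}

The first two steps of the proof adapt Kuranishi's method (cf.\ \cite{We}) and the semiregularity theorem of \cite{BF}. They do not suffice, because $\HT^2(Z)$ need not act faithfully on cohomology. The third step uses the ring structure instead.

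\begin{proof}
1) Write $\pr_tF_t=D_0a+\Xi(t,a)$, where
$$\Xi(t,a)=\pr_t(\IA_0^2-2\pi i\,b)+(\pr_t-\pr_0)[\IA_0,a]+a^2.$$
Choose hermitian metrics, and let $G$ be the Green operator of the Laplacian $\Box$ of $D_0$. By the implicit function theorem in a Sobolev space of high order, the equation $a=-D_0^*G\,\Xi(t,a)$ has a holomorphic solution with $a(0)=0$. It satisfies the elliptic equation $\Box a+D_0^*\Xi(t,a)=0$, so it is smooth. By construction $\pr_tF_t$ is orthogonal to the image of $D_0$.

Suppose $\pr_tF_t=t^{n+1}o+O(t^{n+2})$ with $n\geq0$. Then $D_0o=0$, and $o$ is orthogonal to the image of $D_0$. So it suffices to show that the class of $o$ vanishes in
$$\Ext^2(K,K)=\HT^2(X)\oplus\HT^2(Z).$$
Write this class as $o_X+o_Z$.

\smallskip

2) {\it We have $o_X=0$.} The closed form $\str\exp(\frac i{2\pi}F_t)$ represents $\exp(b)\ch(K)$ by \cite{Qu}. By (\ref{Hodge}), the class of the $2k$-form $\str(F_t^k)$ therefore lies in the $k$-th step of the Hodge filtration of $M_t$.

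Let $\phi_0$ be a harmonic form of type complementary to $(k-1,k+1)$. The $M_t$ are K\"ahler with constant Hodge numbers, so $\phi_0$ extends to a continuous family of harmonic forms $\phi_t$ of this type on $M_t$. Since $F_t-\pr_tF_t$ lies in $I_t$, we get
$$0=\int\str(F_t^k)\wedge\phi_t=k\,t^{n+1}\Big(\int\str(oF_0^{k-1})\wedge\phi_0+\varepsilon(t)\Big)$$
with $\varepsilon(t)\to0$. By Serre duality $s_K(o)=0$, that is, $(o_X+o_Z)\ct v(K)=0$. As $\Phi_*$ is bijective, $o_X\otimes1+1\otimes o_Z$ acts as zero on $H^*(V,\IC)$. So the nilpotent operator $o_X$ is a scalar, and $o_X=0$.

\smallskip

3) {\it We have $o_Z=0$.} Put $A=\IC[t]/(t^{n+1})$. Then $D_t^2=0$ on $C\otimes A$. Let $R$ be the cohomology algebra of this complex.

We claim that the reduction $R\to\Ext^*(K,K)$ is surjective. Over $A$ the form $F_t$ lies in $I_t$, and modulo $I_t^2$ it is a cocycle with values in $\Omega^1_{M_A/A}\otimes\End E$ lifting the Atiyah form. By Proposition \ref{HKR}, every element of $\Ext^*(K,K)$ has the form $\xi\ct\exp(\at_K)$ with $\xi\in\HT^*(V)$. Such a class $\xi$ lifts to $V_A=X_A\times Z$, because $\bigwedge^pT_{X_t}\cong\Omega^{2-p}_{X_t}$ has cohomology of constant dimension. This proves the claim.

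Lifts of a basis of $\Ext^*(K,K)$ then generate the cohomology modulo every power of $t$, by induction on the power. So the connecting maps of $0\to t^nC\to C\otimes A\to C\otimes A/(t^n)\to0$ vanish, and
\begin{equation}\label{Inj}
t^n:\Ext^*(K,K)\to R\quad\text{is injective.}
\end{equation}

Now differentiate $\pr_tF_t$ with respect to $t$. In $C\otimes A$ this gives
$$u_1+u_2+D_t\dot a=(n+1)t^no,$$
where
$$u_1=\pr_t(-\dot\mu_1\ct F_t+2\pi i\,\dot b_1),\qquad u_2=\pr_t(-\dot\mu_2\ct F_t-2\pi i\,\dot b_2).$$
Both $u_i$ are cocycles, since $\dot b_i$ is closed and the other term is the contraction of the Atiyah cocycle with a Kodaira--Spencer cocycle.

Set $m=1$ in case (A) and $m=2$ in case (B). Then $u_1^{m+1}=u_2^{m+1}=0$ as forms. In case (A) this follows from $\bar\sigma_X^2=\bar\sigma_Y^2=0$. In case (B) each $u_i$ lies in the ideal generated by the $(0,1)$-forms of a surface. The class $w$ of $u_1$ at $t=0$ lies in $\HT^2(X)$, and $w^m\neq0$ by our assumptions.

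If $n=0$, we obtain $(o_Z-w)^{m+1}=0$. The K\"unneth component in $\HT^{2m}(X)\otimes\HT^2(Z)$ gives $w^m\otimes o_Z=0$. If $n\geq1$, then $t^{2n}=0$ in $A$, and in $R$ we find
$$0=\big((n+1)t^no_Z-u_1\big)^{m+1}=\pm(m+1)(n+1)\,t^n\,(w^m\otimes o_Z).$$
By (\ref{Inj}), again $w^m\otimes o_Z=0$. Hence $o_Z=0$.
\end{proof}

For a point $p$ of $V$ or of $Y$, let $K_{t,p}$ be the restriction of $K_t$ to the fibre of $M_t$ over $p$. Fix metrics on $V$ and $Y$, and recall that $\dim V=\dim Y$.

\begin{lemma}\label{Open}
Suppose $K$ deforms along $(\mu,b)$ as above, and let $\epsilon>0$. The following hold for all small $t$ and for $p,p'$ both in $V$ or both in $Y$.

{\rm i)} $\Ext^i(K_{t,p},K_{t,p'})=0$ if $i\notin[0,\dim V]$ or if ${\rm dist}(p,p')\geq\epsilon$.

{\rm ii)} The support of $K_{t,p}$ is non-empty and connected.

{\rm iii)} Let $\nu:S\to M_t$ be a holomorphic map from a connected compact complex manifold into the support of $K_t$. Then $\nu^*b^{0,2}\in H^2(S,\ko_S)$ is the image of a rational class.
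\end{lemma}

\begin{proof}
For $t=0$, statement i) holds and $K_{0,p}$ is simple. By semicontinuity and compactness, i) and $\dim\End(K_{t,p})\leq1$ persist. So the support is connected. If it were empty, $E$ would have zero Chern character on the fibre over $p$, contradicting the bijectivity of $\Phi_*$.

In iii), some cohomology sheaf of $\nu^*K_t$ has positive rank. Its determinant is a twisted line bundle, so the twist of $\nu^*K_t$ is torsion. The twist of $K$ is torsion as well, and the exponential sequence gives the claim.
\end{proof}

\section{Splitting off a K3 surface}\label{Split}

\begin{lemma}\label{Rational}
There is a rational map $q:Y\dashrightarrow X$ with $q^*\sigma_X=\sigma_Y$.
\end{lemma}

\begin{proof}
Put $\eta=\bar\sigma_Y-\bar\sigma_X$ on $M$. By Proposition \ref{Form}, i) we have $\eta\cdot v(K)=0$. So case (A) of Proposition \ref{Deform} yields complexes $K_t$ on the projective variety $M$ itself.

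Let $\nu:S\to M$ be a projective resolution of a component of the support of $K_t$. By Lemma \ref{Open}, $t\,\nu^*\eta$ is the $(0,2)$-part of a rational class. The image of $\nu^*$ is a direct summand of the Hodge structure $H^2(S,\IQ)$. Hence
$$t\eta-\lambda^{0,2}\in\ker(\nu^*)_\IC\quad\text{for some }\lambda\in H^2(M,\IQ).$$
There are only countably many possibilities for $\lambda$ and for the rational subspace $\ker(\nu^*)$. Each of them allows at most one $t$, unless $\nu^*\eta=0$. So we can choose $t$ such that $\nu^*\sigma_X=\nu^*\sigma_Y$ for every component.

Consider a component that dominates $Y$, and its image $\Sigma\subset X\times Y$. On the smooth part of $\Sigma$ we have $\sigma_X=\sigma_Y\neq0$. At a general point, a tangent vector to the fibre over $Y$ thus lies in the kernel of $\sigma_X$, so it is also tangent to the fibre over $X$. Therefore $\Sigma\to Y$ is generically finite.

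For general $y$, the support of $K_{t,y}$ consequently has finite image in $X$. By Lemma \ref{Open}, ii) this image is a single point $q(y)$.
\end{proof}

The triviality of holomorphic connections used in the next lemma is known, see \cite{BD}. We include the short argument for K3 surfaces.

\begin{lemma}\label{Trivial}
Let $r:Y\to X'$ be a smooth morphism with connected fibres from a projective manifold onto a K3 surface. If $T_Y\to r^*T_{X'}$ splits holomorphically, then $Y\cong X'\times Z'$ over $X'$.
\end{lemma}

\begin{proof}
Let $\mathcal F\subset T_Y$ be the image of a splitting, and let $L$ be a sufficiently ample line bundle on $Y$. As $X'$ is compact and simply connected, the weight one period map of $r$ is constant and $R^1r_*\ko_Y$ is trivial.

Locally over $X'$, the obstruction to a holomorphic partial connection on $L$ along $\mathcal F$ is the image of the Atiyah class in $H^0(X',\Omega^1_{X'}\otimes R^1r_*\ko_Y)=0$. Two such connections differ by a one-form from the base. So $r_*L$ has local connections that differ by scalar forms, and $\mathcal V={\mathcal End}(r_*L)$ has a global holomorphic connection.

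A bundle with a holomorphic connection has vanishing Chern classes \cite{At}. Since $\Omega^1_{X'}$ is semistable of degree zero, the maximal destabilizing subsheaf of $\mathcal V$ has zero second fundamental form. It inherits a connection and so has degree zero. Thus $\mathcal V$ is semistable, and $H^0(\mathcal V)\otimes\ko\to\mathcal V$ is injective. Riemann--Roch and Serre duality give $2h^0(\mathcal V)\geq\chi(\mathcal V)=2\,\rk(\mathcal V)$. Hence $\mathcal V$ is trivial, and so is its connection, because $H^0(X',\Omega^1_{X'})=0$.

It follows that $\IP(r_*L)\cong X'\times\IP^N$, with the connection corresponding to the product structure. The resulting map $Y\to\IP^N$ embeds each fibre of $r$, and its differential kills $\mathcal F$. Its image $Z'$ therefore has the dimension of a fibre, and $Y\to X'\times Z'$ is an isomorphism.
\end{proof}

\begin{proposition}\label{Product}
One has $(Y,\beta)\cong(X'\times Z',\alpha'\boxtimes\gamma')$, where $X'$ is a K3 surface and $\sigma_Y$ is pulled back from $X'$.
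\end{proposition}

\begin{proof}
By Proposition \ref{Form}, the closed form $\sigma_Y$ has rank two everywhere. Its kernel is a regular foliation of codimension two. By Lemma \ref{Rational}, the general leaf is compact with trivial holonomy. On a compact K\"ahler manifold, one compact leaf with finite holonomy forces all leaves to be compact with finite holonomy \cite{Pe}.

So the leaf space is a compact complex orbifold $X'$. It is locally the quotient of a transversal by a holonomy group, and the projection $r:Y\to X'$ is smooth along the leaves with trivial holonomy. The holonomy preserves $\sigma_Y$. Hence the other leaves correspond to finitely many rational double points of $X'$, and the minimal resolution of $X'$ has trivial canonical bundle. Thus $b_2(X')\leq22$, with equality only if $X'$ is a smooth K3 surface and $r$ is smooth.

The space $H_0=r^*H^2(X',\IQ)$ contains $\sigma_Y$ in its complexification, so $H_0\subset H$. We claim that a class $a\in H$ with $a\cdot H_0=0$ is zero. By Proposition \ref{Form}, iii) this will give $b_2(X')\geq22$.

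Since $a\sigma_Y=0$, the class $a$ has type $(1,1)$. Let $n=\dim Y$, let $\ell$ and $\omega$ be very ample classes, and let $\Gamma$ be a general complete intersection curve of class $\ell\omega^{n-2}$. It avoids the leaves over the singular points and is not contained in a leaf. So $S=Y\times_{X'}\Gamma$ is smooth and connected, the map $\nu:S\to Y$ is finite, and $\nu_*[S]=r^*r_*[\Gamma]\in H_0$. Consequently
$$\int_S\nu^*(a\omega^{n-2})=0\qquad\text{and, if }n\geq3,\qquad\int_S\nu^*(a^2\omega^{n-3})=0.$$
The Hodge index theorem gives $\nu^*a=0$. As $\Gamma$ lifts to $S$, we get $a\ell\omega^{n-2}=0$. This holds for all $\ell$, so $a=0$.

Thus $r$ is a smooth map onto a K3 surface, which is projective as the image of a projective manifold. By Proposition \ref{Form}, ii) the composition
$$r^*\Omega^1_{X'}\to\Omega^1_Y\stackrel\pi\to T_Y\to r^*T_{X'}$$
is an isomorphism, so Lemma \ref{Trivial} applies. Finally, the K\"unneth formula with finite coefficients shows that the cocycle of $\beta$ is a product up to a constant coboundary.
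\end{proof}

\section{Equivalences of the two factors}\label{Orient}

We now write $Y=X'\times Z'$ and $W=Z\times Z'$. The cohomology class of a correspondence $\psi$ is denoted $[\psi]$.

\begin{lemma}\label{Tensor}
One has $\Phi_*=g_0\otimes\psi$, where $g=\exp(B')\circ g_0\circ\exp(-B)$ is a Hodge isometry $\widetilde H(X,B,\IZ)\cong\widetilde H(X',B',\IZ)$ and $g_0(\pt)=\pt$. The class $[\psi]$ is a sum of $(p,p)$-classes.
\end{lemma}

\begin{proof}
The simple ideals $\Phi_*\mathfrak s_X\Phi_*^{-1}$ and $\mathfrak s_{X'}$ of $\mathfrak g(Y)$ both contain cup product with $\bar\sigma_Y$. So they coincide, and so do the associative algebras they generate. By the Skolem--Noether theorem, $\Phi_*=g_0\otimes\psi$ over $\IQ$. As $g_0$ identifies the orthogonal Lie algebras, it scales the Mukai pairing by a constant.

Rescale $g_0$ so that its matrix for the lattices of Lemma \ref{Lattice} is integral and primitive. Then $\psi$ is integral on even cohomology, and comparing determinants shows that $g_0$ is invertible over $\IZ$. The constant is therefore $\pm1$, and it is $1$ because the signature is $(4,20)$.

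Since $\Phi_*$ commutes with $\Theta$, which has trace zero on each factor, so do $g_0$ and $\psi$. Finally, $g_0$ matches the images of cup product with $\sigma_X\bar\sigma_X$ and with $\sigma_Y\bar\sigma_Y$. So $g_0(\pt)=\pm\pt$, and we may change the signs of $g_0$ and $\psi$.
\end{proof}

\begin{proposition}\label{Graph}
The kernel $K$ has arbitrarily small deformations $K_t$ on $X_t\times X'_t\times W$ that are supported on $\Gamma\times W$, where $\Gamma$ is the graph of an isomorphism $\phi:X_t\cong X'_t$.
\end{proposition}

\begin{proof}
Choose a holomorphic germ of isotropic vectors
$$\varphi(t)=\sigma(t)+s(t)\,\pt\in(H^2\oplus H^4)(X,\IC)=\pt^\perp$$
with $\varphi(0)=\sigma_X$ and $\dot\sigma(0)^2\neq0$, contained in no hyperplane of $\pt^\perp$. We can write $\varphi(t)=\exp(-b_1(t))\sigma(t)$ with $b_1(t)$ a multiple of $\bar\sigma_X$. Likewise $g_0\varphi(t)=\exp(-b_2(t))\sigma'(t)$ with $b_2(t)$ a multiple of $\bar\sigma_Y$.

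By the local Torelli theorem, $\sigma(t)$ and $\sigma'(t)$ are the periods of deformations $X_t$ and $X'_t$. The condition $\dot\sigma(0)^2\neq0$ means $\kappa\wedge\kappa\neq0$. The complex isometry $\exp(b_2)\circ g_0\circ\exp(-b_1)$ maps $\sigma(t)$ to $\sigma'(t)$, and hence $\sigma(t)^\perp$ to $\sigma'(t)^\perp$. So its class has only components of type $(p,q)$ with $p\geq q$. As $v(K)=[g_0]\otimes[\psi]$, condition (\ref{Hodge}) holds. Thus $K$ deforms by case (B) of Proposition \ref{Deform}.

Take $t$ small and very general. Then the only rational classes orthogonal to $\varphi(t)$ are the multiples of $\pt$. Hence $X_t$ contains no curves. Moreover, $b_1^{0,2}$ is not the $(0,2)$-part of a rational class $\lambda$, since otherwise $\exp(-\lambda)\perp\varphi(t)$. The same holds for $X'_t$.

Let $\Sigma$ be the support of $K_t$. By Lemma \ref{Open}, iii) it contains no slice $X_t\times\{(x',w)\}$, so it meets each slice in a finite set. Fix $x'\in X'_t$. The fibre $\Sigma_{x'}\subset X_t\times W$ is finite over $W$ and therefore projective. As $X_t$ contains no curves, the image of $\Sigma_{x'}$ in $X_t$ is finite.

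By Lemma \ref{Open}, ii), the support of $K_{t,(x',z')}$ lies over exactly one point of this finite set. This partitions $Z'$ into finitely many closed subsets, so the point does not depend on $z'$. Hence the analytic set $\Gamma$, defined as the image of $\Sigma$ in $X_t\times X'_t$, maps bijectively to $X'_t$. By symmetry it maps bijectively to $X_t$. So it is the graph of an isomorphism.
\end{proof}

\begin{corollary}\label{Oriented}
The Hodge isometry $g$ preserves the orientation.
\end{corollary}

\begin{proof}
The complex $(E,\delta_t)$ is exact off $\Gamma\times W$, so $v(K)$ vanishes there. Thus $[g_0]$ is a direct image from $\Gamma$. This means $g_0(x)=\phi_*(c\cdot x)$ for some $c\in H^*(X,\IQ)$. As $g_0$ is an isometry fixing $\pt$, we have $c=\exp(\ell)$ with $\ell\in H^2(X,\IQ)$. Exponentials of real classes and isomorphisms of K3 surfaces preserve the natural orientation, and this orientation is constant in families.
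\end{proof}

\begin{proposition}\label{Second}
There is an equivalence $\Psi:\Db(Z,\gamma)\cong\Db(Z',\gamma')$ with $\Psi_*=\psi$.
\end{proposition}

\begin{proof}
Use product metrics, and choose $\epsilon$ such that closed $\epsilon$-balls in $Z$ and $Z'$ lie in coordinate charts. Then choose $t$ as in Lemma \ref{Open} and Proposition \ref{Graph}. Fix $x\in X_t$ and a small coordinate bidisc $U$ centred at $x'=\phi(x)$.

The restriction $P$ of $K_t$ to $\{x\}\times U\times W$ is twisted only by $\gamma^{-1}\boxtimes\gamma'$, and it is supported on $\{x'\}\times W$. Its direct image $Q$ on $W$ has coherent cohomology. By GAGA it is the kernel of a functor $\Psi:\Db(Z,\gamma)\to\Db(Z',\gamma')$.

Filter the cohomology sheaves of $P$ by the powers of the ideal of $x'$. This shows that the class of $P$ in topological K-theory with supports in $\{x'\}\times W$ is the image of the class of $Q$ under the Thom isomorphism. That class is represented by $(E,\delta_t)$. On $\{x\}\times X'\times W$ we therefore get $\pt\otimes v(Q)=g_0(\pt)\otimes[\psi]$. So $\Psi_*=\psi$.

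Let $d=\dim Z=\dim Z'$. For $z_1,z_2\in Z$ we claim that
\begin{equation}\label{Range}
\Ext^i(Q_{z_1},Q_{z_2})=0\quad\text{if }i\notin[0,d]\text{ or }{\rm dist}(z_1,z_2)\geq\epsilon.
\end{equation}
Let $Q'$ be the restriction of $K_t$ to $\{(x,x')\}\times W$. It is the direct image of $P\otimes{\rm Kos}$, where ${\rm Kos}$ is the Koszul complex of the two coordinates on $U$. By adjunction,
$$R\Hom(Q'_{z_1},Q'_{z_2})=R\Hom(P_{z_1},P_{z_2}\otimes{\rm Kos}).$$
By Lemma \ref{Open}, i), this complex has cohomology only in $[-2,d+2]$, and it vanishes if ${\rm dist}(z_1,z_2)\geq\epsilon$.

On the other hand, $Q'$ arises from $Q$ by twice taking the cone of a nilpotent endomorphism. A nilpotent endomorphism of a non-zero vector space has non-zero kernel and cokernel. So if $a$ and $b$ are the extreme degrees in which $R\Hom(Q_{z_1},Q_{z_2})$ has cohomology, then $a-2$ and $b+2$ are those for $Q'$. This proves (\ref{Range}). The definition of $Q'$ is symmetric in $V$ and $Y$, so (\ref{Range}) also holds for $z_1,z_2\in Z'$.

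Let $\Psi^L$ be the left adjoint of $\Psi$, with kernel $Q^\vee\otimes\omega_{Z'}[d]$. Comparison with the kernel $K^\vee\otimes\omega_Y[d+2]$ of $\Phi^{-1}$ gives $\Phi_*^{-1}=g_0^{-1}\otimes\Psi^L_*$. Hence $\Psi^L_*=\psi^{-1}$.

For $z\in Z$ put $F=\Psi^L\Psi(k(z))$, so that $\Ext^i(F,k(z_1))=\Ext^i(Q_z,Q_{z_1})$. By (\ref{Range}), the support of $F$ lies in a chart and is thus finite. If $a\leq b$ are the extreme degrees of the cohomology of $F$, then non-zero groups $\Ext^i(F,k(z_1))$ occur for $i=-b$ and for $i=d-a$. So $F$ is a sheaf. It has length one, because $v(F)=\pt$.

The counit $F\to k(z)$ is non-zero, so it is an isomorphism. Points form a spanning class, so $\Psi$ is fully faithful. The same argument applies to the transpose of $Q$ and shows, after dualizing, that $\Psi^L$ is fully faithful. Thus $\Psi$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
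Part i) combines Proposition \ref{Product}, Lemma \ref{Tensor}, Corollary \ref{Oriented} and Proposition \ref{Second}. For ii), lift $g$ to an equivalence by \cite{HS2} and take its exterior product with $\Psi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Write a twisted variety as $Y=X_1\times\dots\times X_m\times Y_0$, where the $X_i$ are K3 surfaces and $Y_0$ has no K3 factor. We first show that the twisted surfaces $X_i$ are uniquely determined.

Suppose also $Y=X'\times Z'$, and write $\sigma_{X'}=\sum\lambda_i\sigma_{X_i}+\sigma_0$ with $\sigma_0$ a form on $Y_0$. Since $\sigma_{X'}^2=0$, only one summand is non-zero. If it is $\sigma_0$, the projection to $X'$ factors through a map $Y_0\to X'$ to which Lemma \ref{Trivial} applies. This contradicts the choice of $Y_0$. So the projection to $X'$ has the same fibres as the projection to some $X_i$. The splitting of its differential is unique, because $H^0(Y,\Omega^1_{X'}\boxtimes T_{Z'})=0$. Hence the slices, and the Brauer classes on them, agree as well.

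Applying Theorem \ref{Main} repeatedly now shows that the multiset of derived equivalence classes of the twisted K3 factors is a derived invariant. Part i) follows by removing the factors of $Z$ from both multisets. Part ii) follows by induction on $m$, together with the finiteness for $m=1$ \cite[Cor.\ 0.5]{HS1}.
\end{proof}

\section{C\u{a}ld\u{a}raru's conjecture for transcendental lattices}\label{TransSect}

By $(*)$, Theorem \ref{Trans} is a statement about lattices. We use spinor norms and strong approximation, as Miranda and Morrison \cite{MM} do for embeddings and Reinecke \cite[Sect.\ 2]{Re} does for orientation.

Choose $B$ with $nB$ integral, where $n$ is the order of $\alpha$. Put
$$L(B)=\exp(-B)H^*(X,\IZ)\subset H^*(X,\IQ)=T(X)_\IQ\oplus N_\IQ,$$
where $N$ is the lattice of $(1,1)$-classes in $L(B)$. Then $L(B)\cap T(X)_\IQ=T(X,\alpha)$. Isometries of $N_\IQ$ are extended by the identity on $T(X)_\IQ$, and a subscript $p$ denotes $p$-adic completion.

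Let $m_c$ act by $c^{-1},1,c$ on $H^0,H^2,H^4$. It has determinant one and spinor norm $c$, and $m_c\exp(B)m_c^{-1}=\exp(cB)$. If $(k_p)\in\prod\IZ_p^*$ is congruent to the integer $k$ modulo $n$, then
\begin{equation}\label{Torus}
m_{k_p}L(B)_p=L(kB)_p\quad\text{for all }p.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Trans}]
i) The lattice $T=T(X,\alpha)$ has rank at most $11$. So its discriminant group has at most $24-\rk(T)-2$ generators, and its primitive embedding in $\widetilde\Lambda$ is unique \cite[Thm.\ 1.14.4]{Ni}. Hence the given isometry extends to the Mukai lattices.

Every even lattice of rank at most $12$ with at most four positive directions embeds primitively in $\widetilde\Lambda$ \cite[Thm.\ 1.12.4]{Ni}. This applies to $T\oplus\langle2\rangle$. By uniqueness, $N$ contains a vector of square $2$. The reflection in it fixes $T$ and reverses the orientation. So the extension can be chosen orientation preserving, and $(*)$ applies.

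\smallskip

ii) Embed $N=U(17)\oplus\langle34\rangle\oplus\langle-34\rangle^{\oplus(\rho-1)}$ primitively in $\widetilde\Lambda$, and take a very general period in $N^\perp$. Lemma \ref{Cusp} gives a twisted K3 surface $(X,\alpha)$ of Picard number $\rho$, and the only Hodge isometries of $T(X,\alpha)$ are $\pm{\rm id}$. As $n^2$ divides the discriminant of $N$, the order $n$ is prime to $3$. Thus $T(X,\alpha)=T(X,\alpha^3)$.

Suppose the two categories are equivalent. After a change of sign we get $u\in\OO(N_\IQ)$ with $uL(B)=L(3B)$. Put $k_p=3$ for $p\neq3$ and $k_3=1$. By (\ref{Torus}), the isometry $m_{k_p}^{-1}u$ preserves $L(B)_p$. So it preserves $N_p$ and acts trivially on its discriminant group.

For $p\neq2,17$ the lattice $N_p$ is unimodular, so the spinor norm of this isometry is a unit up to squares. For $p=17$ the isometry is congruent to the identity modulo $17$. It thus lies in a pro-$17$ group and has trivial spinor norm. Hence the spinor norm of $u$ is $\pm1$ or $\pm2$ up to rational squares, while it is $3$ up to squares in $\IQ_{17}$. This is impossible, since $-1$ and $2$ are squares modulo $17$ and $3$ is not.

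\smallskip

iii) By Witt's theorem the given isometry extends to a Hodge isometry $H^*(X,\IQ)\cong H^*(X',\IQ)$. Composing with the reflection in an ample class if necessary, we make it orientation preserving. Let $L'$ be the preimage of $L(B')$.

Both $L(B)$ and $L'$ are even unimodular and contain $T(X,\alpha)$ primitively. Their completions are isometric, and an isometry between primitive sublattices of an even unimodular $\IZ_p$-lattice extends \cite[\S4]{Kn}. So there are $u_p\in\OO(N\otimes\IQ_p)$, almost all trivial, with $u_pL(B)_p=L'_p$.

We first arrange $\det u_p=1$ for all $p$. The reflection $s$ in $(1,0,1)$ preserves the orientation, and it preserves $L(B)_p$ for $p\nmid n$. So at these primes we may replace $u_p$ by $u_ps$. If $n$ is a prime power, the one remaining determinant is corrected beforehand by composing the rational extension with $s$.

For general $n$, let $r_p$ be the reflection in an ample class if $p\mid n$ and $\det u_p=-1$, and the identity otherwise. The lattices $r_pH^2(X,\IZ_p)$ define an even unimodular lattice in $H^2(X,\IQ)$ containing $T(X)$ primitively. By the surjectivity of the period map it is $H^2(X_1,\IZ)$ for a K3 surface $X_1$. We choose the sign of this identification so that the orientations agree. Pick a rational $B_1$ congruent to $r_pB$ modulo $H^2(X_1,\IZ_p)$ for all $p$. It defines the same homomorphism $\alpha$ on $T(X_1)=T(X)$. Now replace $(X,B)$ by $(X_1,B_1)$ and $u_p$ by $u_pr_p$.

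The finite id\`eles are $\IQ_{>0}\cdot\prod\IZ_p^*$. So the spinor norm of $u_p$ is $\lambda k_p$, with $\lambda\in\IQ_{>0}$ independent of $p$ and $k_p\in\IZ_p^*$. Then each $m_\lambda^{-1}u_pm_{k_p}^{-1}$ has determinant one and trivial spinor norm. The space $N_\IQ$ is indefinite of dimension at least three, so strong approximation \cite[104:4]{OM} applies. Together with (\ref{Torus}), it gives $w\in{\rm SO}(N_\IQ)$ of trivial spinor norm with
$$m_\lambda w\,L(kB)=L'.$$
Both $m_\lambda$ and $w$ preserve the orientation, so $(*)$ yields the required equivalence.

Finally, the $m_{k_p^2}$ have trivial spinor norm. Strong approximation thus gives an orientation preserving $w$ with $wL(B)=L(k^2B)$, which proves the last assertion.
\end{proof}

By Corollary \ref{Cor}, the examples in Theorem \ref{Trans}, ii) remain inequivalent after taking the product with any twisted variety.

\end{document}
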